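\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nS}{\mathcal{S}}
\newcommand{\nR}{\mathcal{R}}
\newcommand{\nK}{\mathcal{K}}
\newcommand{\nC}{\mathcal{C}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\begin{document}

\title[Self-affine tiles and hexagonal prisms]{On self-affine tiles with fourteen neighbors\\ and hexagonal prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

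\begin{abstract}
Consider a self-affine tile $T\subset\R^3$ with collinear digit set whose matrix has characteristic polynomial $x^3+Ax^2+Bx+C$ with $1\le A\le B<C$. Thuswaldner and Zhang showed that if $T$ has $14$ neighbors in its lattice tiling, then $\partial T$ is a $2$-sphere, which the neighbors cut into disks, arcs, and points in the pattern of a truncated octahedron. We give a short proof of this theorem. It rests on the observation that a stack of hexagonal prisms is again a hexagonal prism. This provides a convex model for $T$, in the sense of Conner and Thuswaldner, for all $A,B,C$ at once. By convexity, the fibers of the map from the model to the tile are nested intersections of contractible sets, and R.~L.~Moore's theorem on quotients of the sphere applies. No neighbor graph has to be computed, and there are no case distinctions on the coefficients.
\end{abstract}

\maketitle

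\section{Introduction}

Fix an integer $3\times3$ matrix $M$ all of whose eigenvalues lie outside the closed unit disk, and a set $\D\subset\Z^3$ of $|\det M|$ \emph{digits}. Exactly one nonempty compact set $T=T(M,\D)\subset\R^3$ solves
\begin{equation}\label{eq:set}
MT=T+\D
\end{equation}
(Hutchinson~\cite{Hut}), and it is called a \emph{self-affine tile} if its Lebesgue measure $\mu(T)$ is positive. The digit set is \emph{collinear} if $\D=\{0,v,\ldots,(|\det M|-1)v\}$ for some $v\in\Z^3\setminus\{0\}$.

For the analogous tiles in the plane, Bandt and Wang~\cite{BW} related disk-likeness to the number of neighbors, and Leung and Lau~\cite{LL} treated collinear digit sets. In dimension three, Bandt~\cite{Ban} described the combinatorics of the twindragons, Conner and Thuswaldner~\cite{CT} developed a method for recognizing spheres and balls and applied it to individual tiles, and Deng, Liu, and Ngai~\cite{DLN} constructed a family of tiles that are balls. The subject of this paper is a theorem of Thuswaldner and Zhang~\cite{TZ} on tiles with collinear digit set.

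Its statement requires some notation. Let $\D$ be collinear and let $\Lambda=\Z[M,\D]$ be the group generated by $v,Mv,M^2v$. The \emph{neighbors} of $T$ are the elements of
\[
\nS=\{\alpha\in\Lambda\setminus\{0\};\; T\cap(T+\alpha)\ne\emptyset\}.
\]
For $\ba\subset\Lambda\setminus\{0\}$ put $\B_{\ba}=T\cap\bigcap_{\alpha\in\ba}(T+\alpha)$, and write $\B_\alpha=\B_{\{\alpha\}}$. If $x^3+Ax^2+Bx+C$ is the characteristic polynomial of $M$, set
\begin{equation}\label{eq:u}
\begin{aligned}
u_0&=v, & u_2&=(B-A)v+(A-1)Mv+M^2v,\\
u_1&=(A-1)v+Mv,\qquad & u_3&=-Bv-AMv-M^2v,
\end{aligned}
\end{equation}
and $u_I=\sum_{i\in I}u_i$. By an \emph{$\ell$-chain} we mean a sequence $\emptyset\ne I_1\subsetneq\dots\subsetneq I_\ell\subsetneq\{0,1,2,3\}$. For $\ell=1,2,3$ there are $14$, $36$, and $24$ such chains, respectively, and for $\ell\ge4$ there are none.

\begin{theorem}[{Thuswaldner and Zhang~\cite[Theorem~1.1]{TZ}}]\label{thm:main}
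Let $T=T(M,\D)\subset\R^3$ be a self-affine tile with collinear digit set, where $M$ has characteristic polynomial $x^3+Ax^2+Bx+C$ with $1\le A\le B<C$. Then the translates $T+z$, $z\in\Lambda$, cover $\R^3$ and any two of them meet in a null set. If $|\nS|=14$, the following is true as well, where $\ba$ ranges over the subsets of $\Lambda\setminus\{0\}$.
\begin{enumerate}
\item\label{it:sphere} $\partial T$ is homeomorphic to the $2$-sphere.
\item\label{it:disk} For $|\ba|=1$, the set $\B_{\ba}$ is homeomorphic to a closed disk if $\ba=\{u_{I_1}\}$ for one of the $14$ $1$-chains, and is empty otherwise.
\item\label{it:arc} For $|\ba|=2$, the set $\B_{\ba}$ is an arc if $\ba=\{u_{I_1},u_{I_2}\}$ for one of the $36$ $2$-chains, and is empty otherwise.
\item\label{it:point} For $|\ba|=3$, the set $\B_{\ba}$ is a point if $\ba=\{u_{I_1},u_{I_2},u_{I_3}\}$ for one of the $24$ $3$-chains, and is empty otherwise.
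\item\label{it:empty} For $|\ba|\ge4$, the set $\B_{\ba}$ is empty.
\end{enumerate}
\end{theorem}

We also recover the following consequence, which is stated in~\cite{TZ}.

\begin{corollary}\label{cor:honey}
If $T$ is as in Theorem~\ref{thm:main} and $|\nS|=14$, then $\partial T+\Lambda$ is homeomorphic to the union of the boundaries of the tiles in the lattice tiling of $\R^3$ by truncated octahedra.
\end{corollary}

The proof in~\cite{TZ}, the only one known to us, first determines the triples $(A,B,C)$ with $14$ neighbors and computes the graphs that govern the $2$-, $3$-, and $4$-fold intersections. It then checks case by case that the subdivisions of these intersections fit together, and uses dimension theory to verify the hypotheses of Bing's characterization of spheres~\cite{Bing}. None of these steps occurs below. In particular, the arithmetic criterion for $|\nS|=14$, a separate theorem of~\cite{TZ}, is neither used nor reproved.

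Our framework is due to Conner and Thuswaldner~\cite{CT}. They call a lattice tile $P$ a \emph{model} for $T$ if $F(P)=P+\D$ for a homeomorphism $F$ that acts like $M$ on lattice translations. They map the model onto $T$ by $q=\lim M^{-k}F^k$, a limit familiar from the theory of expanding maps (\emph{cf.}~Shub~\cite{Shub}), and then apply Moore's theorem. Their sphere criterion requires a so-called monotone model and a tile with connected interior. We do not use this criterion, and we prove the few properties of $q$ that we need. The two observations that make the proof short are the following.
\begin{itemize}
\item A hexagonal prism $P$ with axis $v$ is a model for every $A,B,C$. Indeed, $P+\D$ is just a taller prism, and the inequalities $1\le A\le B<C$ ensure that the tall prisms are staggered in the same pattern as the short ones.
\item If $|\nS|=14$, then translates of $P$ have a common point whenever the corresponding translates of $T$ do. As convex sets with a common point have a star-shaped union, this controls all fibers of $q$ at once.
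\end{itemize}
Apart from Moore's theorem, we use only textbook topology.

Section~\ref{sec:tilings} establishes the tiling property and constructs the model, without any assumption on the number of neighbors. Assertions \eqref{it:sphere} to \eqref{it:empty} are proved in Section~\ref{sec:top}, and Section~\ref{sec:persp} comments on what remains open.

\section{Tilings and their intersections}\label{sec:tilings}

From now on $T$ is as in the first sentence of Theorem~\ref{thm:main}. After fixing notation in Section~\ref{sec:basic}, we treat the tiling by $T$ in Section~\ref{sec:T} and tilings by prisms in Section~\ref{sec:prism}. The two are linked in Section~\ref{sec:model}.

\subsection{Basic definitions}\label{sec:basic}

Following Conway and Sloane~\cite{CS}, we call $e=(e_0,e_1,e_2,e_3)$ a \emph{superbase} if these vectors span $\R^3$ and have sum $0$. Let $\Lambda(e)$ be the lattice they generate, and let $\nR(e)$ consist of the $14$ vectors $e_I=\sum_{i\in I}e_i$ with $\emptyset\ne I\subsetneq\{0,1,2,3\}$. Let $\nK(e)$ be the collection of nonempty sets $\sigma\subset\Lambda(e)$ in which any two distinct elements differ by an element of $\nR(e)$. None of these three objects depends on the order of the $e_i$.

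The coefficients of a vector $\sum w_ie_i$ are unique up to a common additive constant, and for integer $w_i$ the vector lies in $\nR(e)$ if and only if $\max w_i-\min w_i=1$. Hence $e_I,e_J\in\nR(e)$ differ by an element of $\nR(e)$ exactly when one of $I,J$ is a proper subset of the other. So the members of $\nK(e)$ that contain $0$ are $\{0\}$ and the sets
\begin{equation}\label{eq:chains}
\{0,e_{I_1},\ldots,e_{I_\ell}\}\qquad\text{with $I_1\subsetneq\dots\subsetneq I_\ell$ an $\ell$-chain.}
\end{equation}

The span of $v,Mv,M^2v$ contains $\D$ and is invariant under $M$ and $M^{-1}$. It therefore contains $T$, and since $\mu(T)>0$ it equals $\R^3$. Thus the vectors in \eqref{eq:u} form a superbase $u$ with $\Lambda(u)=\Lambda$. We write $\nR=\nR(u)$ and $\nK=\nK(u)$. Put
\[
p_1=A-1\ge0,\qquad p_2=B-A\ge0,\qquad p_3=C-B>0,
\]
so that $1+p_1+p_2+p_3=C=|\det M|$. From $M^3v=-Cv-BMv-AM^2v$ we get
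\begin{equation}\label{eq:shift}
Mu_{j-1}=u_j-p_jv\quad(j=1,2,3),\qquad Mu_3=Cv.
\end{equation}
In other words, $M$ permutes the $u_i$ cyclically up to multiples of $v$. (In the language of neighbor graphs, this shift appears as the de Bruijn graph noticed in~\cite{TZ2}.)

Finally, for $X\subset\R^3$ and a nonempty set $\sigma$ of lattice points let
\[
X_\sigma=\bigcap_{z\in\sigma}(X+z),
\]
so that $\B_{\ba}=T_{\ba\cup\{0\}}$. With $\D_k=\D+M\D+\dots+M^{k-1}\D$ and $\D_0=\{0\}$, iteration of \eqref{eq:set} gives $M^kT=T+\D_k$.

\subsection{The lattice tiling induced by $T$}\label{sec:T}

The next lemma is the cubic case of a well-known result on canonical number systems that goes back to Kov\'acs~\cite{Kov}. In our coordinates its proof takes only a few lines.

\begin{lemma}\label{lem:digits}
The lattice $\Lambda$ is the increasing union of the sets $\D_k$.
\end{lemma}

\begin{proof}
The sets increase because $0\in\D$. Given $z_0=\sum_{i=0}^3w_iu_i$ with $w_i\in\Z$, define
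\[
w_{n+4}=\Big\lfloor\frac{w_n+p_1w_{n+1}+p_2w_{n+2}+p_3w_{n+3}}{C}\Big\rfloor,\qquad z_n=\sum_{i=0}^3w_{n+i}u_i\qquad(n\ge0).
\]
By \eqref{eq:shift},
\[
z_n-Mz_{n+1}=(w_n+p_1w_{n+1}+p_2w_{n+2}+p_3w_{n+3}-Cw_{n+4})v\in\D,
\]
so $z_0\in\D_k+M^kz_k$ for all $k$. Each $w_{n+4}$ is the integer part of a weighted mean of the four preceding terms, so $(w_n)$ is bounded. Let $m$ be the largest value that it takes infinitely often. For large $n$ all terms are at most $m$, and then $w_{n+4}=m$ forces $w_{n+3}=m$ because $p_3>0$. Hence $w_n=m$ for all large $n$. Thus $z_k=0$ and $z_0\in\D_k$ for large $k$.
\end{proof}

\begin{proposition}\label{prop:tiling}
The translates $T+z$, $z\in\Lambda$, cover $\R^3$ and any two of them meet in a null set. Moreover, $\partial T=\bigcup_{\alpha\in\nS}\B_\alpha$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:digits} gives $\D+M\Lambda=\Lambda$, so the closed set $T+\Lambda$ is mapped onto itself by $M$. Every point of $\R^3$ is within some fixed distance $r$ of this set, hence within distance $\|M^{-k}\|r$ for all $k$. So $T+\Lambda=\R^3$.

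The set $T+\D_k=M^kT$ has measure $C^k\mu(T)$ and is a union of at most $C^k$ translates of $T$. These translates therefore meet in null sets. By Lemma~\ref{lem:digits}, any two elements of $\Lambda$ lie in a common $\D_k$.

The covering is locally finite, so a point of $T$ that lies in no other translate is an interior point of $T$. Conversely, if $\alpha\ne0$, each neighborhood of a point of $T+\alpha$ contains a set $M^{-k}(T+d)+\alpha\subset T+\alpha$ with $d\in\D_k$. This set has positive measure, so the neighborhood is not contained in $T$.
\end{proof}

\subsection{Tilings by hexagonal prisms}\label{sec:prism}

The following definition describes the combinatorics of the tiling by truncated octahedra.

\begin{definition}\label{def:adapted}
A convex polytope $X\subset\R^3$ is \emph{adapted} to the superbase $e$ if $X+\Lambda(e)=\R^3$ and the following holds for each nonempty $\sigma\subset\Lambda(e)$.
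\begin{itemize}
\item[(a)] If $\sigma\notin\nK(e)$, then $X_\sigma=\emptyset$.
\item[(b)] If $\sigma\in\nK(e)$, then the convex polytope $X_\sigma$ has dimension $4-|\sigma|$, and its relative boundary is $\partial X_\sigma=\bigcup_{\tau\supsetneq\sigma}X_\tau$.
\end{itemize}
The sets $X_\sigma$ with $\sigma\in\nK(e)$ are called \emph{cells}.
\end{definition}

Let $f_1,f_2,f_3\in\R^2$ be unit vectors with sum $0$, and let the regular hexagon $H$ be the Voronoi cell of the lattice they generate. We write $\R^3=\R^2\times\R$ and call the last coordinate the height.

\begin{lemma}\label{lem:prism}
Let $h_1,h_2,h_3>0$ and $h=h_1+h_2+h_3$. Then the prism $X=H\times[0,h]$ is adapted to the superbase
\[
e_0=(0,h),\qquad e_j=(f_j,-h_j)\quad(j=1,2,3).
\]
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.5cm,y=0.8cm]
\draw (0,0) rectangle (6,3);
\foreach \i in {1,...,5} \draw (\i,0)--(\i,3);
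\foreach \i/\lab in {0/1,2/2,4/3}{
  \draw (\i,2)--(\i+1,2);
  \node at (\i+0.5,1) {$\lab$};
  \node at (\i+0.5,2.5) {$0\lab$};}
\foreach \i/\lab in {1/12,3/23,5/13}{
  \draw (\i,1)--(\i+1,1);
  \node at (\i+0.5,0.5) {$\lab$};
  \node at (\i+0.5,2) {$0\lab$};}
\foreach \i in {0,...,6} \foreach \j in {0,...,3} \fill (\i,\j) circle (1.3pt);
\node at (3,3.45) {top: $0$};
\node at (3,-0.45) {bottom: $123$};
\end{tikzpicture}
\caption{The six sides of the prism $X$, unrolled. The label $I$ marks the face $X\cap(X+e_I)$. Two faces meet exactly when their labels are nested.}\label{fig:prism}
\end{figure}

\begin{proof}
Forgetting the height maps $\Lambda(e)$ onto the lattice generated by the $f_j$, with kernel $\Z e_0$. So the translates of $X$ fill $\R^3$ in columns, one over each hexagon of the planar tiling. By translation it suffices to check (a) and (b) for $\sigma\ni0$, which amounts to verifying Figure~\ref{fig:prism}. We refer to $X\cap(X+e_I)$ as the face $I$.

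In its own column, $X$ meets only $X+e_0$ and $X-e_0$. Its top is the face $\{0\}$ and its bottom is the face $\{1,2,3\}$. The six sides of $X$ have the outer normals $f_J=\sum_{j\in J}f_j$, where in cyclic order
\[
J=\{1\},\ \{1,2\},\ \{2\},\ \{2,3\},\ \{3\},\ \{1,3\}.
\]
Put $J^+=J\cup\{0\}$ and $c_J=h-\sum_{j\in J}h_j\in(0,h)$. In the column over $H+f_J$ only $X+e_J$ and $X+e_{J^+}$ meet $X$. They divide the side $J$ at height $c_J$ into the lower face $J$ and the upper face $J^+$. No other column meets $X$. Thus exactly $14$ other translates meet $X$, and they cut $\partial X$ into polygons with disjoint interiors.

The labels of two adjacent sides satisfy $J\subsetneq K$, and hence $0<c_K<c_J<h$. On their common vertical edge, the points at these four heights lie in the faces
\[
J\subset K\subset\{1,2,3\},\qquad J\subset K\subset K^+,\qquad J\subset J^+\subset K^+,\qquad \{0\}\subset J^+\subset K^+,
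\]
respectively. These $24$ points are the only ones in more than two faces. They carry distinct $3$-chains, so each $3$-chain occurs once. The boundaries of the faces consist of $36$ segments between these points, three on each vertical edge and three horizontal ones on each side. Each segment is the intersection of two faces with nested labels, so each $2$-chain occurs once, and no other two faces meet. In view of \eqref{eq:chains}, this proves (a) and (b).
\end{proof}

\begin{lemma}\label{lem:cone}
If $X$ and $X'$ are adapted to $u$, there is a homeomorphism $g$ of $\R^3$ with $g(X)=X'$ and $g(x+z)=g(x)+z$ for all $x\in\R^3$ and $z\in\Lambda$.
\end{lemma}

\begin{proof}
By (b), a point $x$ lies in $X_\sigma\setminus\partial X_\sigma$ if and only if $\sigma=\{z\in\Lambda;\;x\in X+z\}$. So these sets partition $\R^3$, and likewise for $X'$. We define homeomorphisms $g:X_\sigma\to X'_\sigma$, $\sigma\in\nK$, successively for $|\sigma|=4,3,2,1$. For $|\sigma|=4$ both cells are points. At each later step, the maps already defined combine to a homeomorphism $\partial X_\sigma\to\partial X'_\sigma$. We extend it radially from the centroids for one $\sigma$ in each $\Lambda$-orbit, and transport the result to the rest of the orbit by translation. This is consistent because no nonzero translation preserves a finite nonempty set. The resulting map $g$ is bijective, and $g$ and $g^{-1}$ are continuous because both families of cells are locally finite.
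\end{proof}

\subsection{A convex model for $T$}\label{sec:model}

\begin{proposition}\label{prop:model}
There are a convex polytope $P$ adapted to $u$, a homeomorphism $F$ of $\R^3$, and a continuous map $q:\R^3\to\R^3$ such that for all $z\in\Lambda$ and $k\ge0$
\begin{equation}\label{eq:model}
F^k(P+z)=P+\D_k+M^kz,\qquad q\circ F=M\circ q,\qquad q(P+z)=T+z.
\end{equation}
\end{proposition}

\begin{proof}
Any two superbases are related by a linear isomorphism, so we may choose linear coordinates in which $v=u_0=(0,1)$ and $u_j=(f_j,-\frac13)$ for $j=1,2,3$. By Lemma~\ref{lem:prism}, the prism $P=H\times[0,1]$ is adapted to $u$. Now $P+\D=H\times[0,C]$, and \eqref{eq:shift} reads
\[
Mu_3=(0,C),\qquad Mu_{j-1}=\big(f_j,-(p_j+\tfrac13)\big)\quad(j=1,2,3).
\]
So Lemma~\ref{lem:prism} applies again, with $h_j=p_j+\frac13>0$, and shows that $P+\D$ is adapted to $(Mu_3,Mu_0,Mu_1,Mu_2)$. As the order of a superbase is irrelevant, $M^{-1}(P+\D)$ is adapted to $u$. Take $g$ from Lemma~\ref{lem:cone} with $g(P)=M^{-1}(P+\D)$ and set $F=M\circ g$. Then $F(P)=P+\D$ and $F(x+z)=F(x)+Mz$ for $z\in\Lambda$. The first identity in \eqref{eq:model} follows by induction.

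The maps $q_k=M^{-k}\circ F^k$ commute with the translations in $\Lambda$, and
\[
q_{k+1}-q_k=M^{-k}\circ(g-\mathrm{id})\circ F^k.
\]
Here $g-\mathrm{id}$ is continuous and $\Lambda$-periodic, hence bounded, and $\sum_k\|M^{-k}\|<\infty$. So $q_k$ converges uniformly to a continuous map $q$ that commutes with the translations in $\Lambda$. From $q_k\circ F=M\circ q_{k+1}$ we get $q\circ F=M\circ q$. In particular $Mq(P)=q(P+\D)=q(P)+\D$, and the uniqueness of the solution of \eqref{eq:set} yields $q(P)=T$.
\end{proof}

\section{Topological results}\label{sec:top}

In this section we assume that $|\nS|=14$, and we keep $P$, $F$, and $q$ from Proposition~\ref{prop:model}. We describe the fibers of $q$ in Section~\ref{sec:fibers}. The remaining subsections deduce the assertions of Theorem~\ref{thm:main} in order of increasing dimension.

\subsection{The fibers of $q$}\label{sec:fibers}

The assumption on the neighbors enters only through the following lemma.

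\begin{lemma}\label{lem:nerve}
We have $\nS=\nR$, and $T_\sigma\ne\emptyset$ if and only if $\sigma\in\nK$.
\end{lemma}

\begin{proof}
By \eqref{eq:model} we have $q(P_\sigma)\subset T_\sigma$, so $T_\sigma\ne\emptyset$ for $\sigma\in\nK$. In particular $\nR\subset\nS$, and equality holds because both sets have $14$ elements. If $T_\sigma\ne\emptyset$, then any two distinct elements of $\sigma$ differ by an element of $\nS=\nR$, which means that $\sigma\in\nK$.
\end{proof}

\begin{lemma}\label{lem:fibers}\mbox{}
\begin{enumerate}
\item\label{it:onto} We have $q(P_\sigma)=T_\sigma$ for each nonempty $\sigma\subset\Lambda$.
\item\label{it:star} Let $Y$ be a finite union of cells $P_\sigma$, and let $y\in q(Y)$. Then $Y\cap q^{-1}(y)$ is the intersection of a decreasing sequence of sets $N_k\subset Y$, each homeomorphic to a compact contractible polyhedron. In particular, $Y\cap q^{-1}(y)$ is connected.
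\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\R^3$ and $k\ge0$. The set $\rho=\{z\in\Lambda;\;M^ky\in T+z\}$ is nonempty by Proposition~\ref{prop:tiling}, and it belongs to $\nK$ by Lemma~\ref{lem:nerve}. So we can pick a point $x_k\in P_\rho$. It satisfies
\begin{equation}\label{eq:xk}
M^ky\in T+z\quad\Longrightarrow\quad x_k\in P+z\qquad(z\in\Lambda).
\end{equation}

\eqref{it:onto} Only $T_\sigma\subset q(P_\sigma)$ remains to be shown. Let $y\in T_\sigma$. For each $z\in\sigma$ we have $M^ky\in T+\D_k+M^kz$, and hence $x_k\in P+\D_k+M^kz=F^k(P+z)$ by \eqref{eq:xk}. Thus $F^{-k}(x_k)\in P_\sigma$. Both $q(F^{-k}(x_k))=M^{-k}q(x_k)$ and $y$ lie in $M^{-k}T_\rho$, whose diameter is at most $\operatorname{diam}M^{-k}T$. This tends to $0$, so $y$ lies in the compact set $q(P_\sigma)$.

\eqref{it:star} The image $F(P_\tau)=\bigcap_{z\in\tau}(P+\D+Mz)$ of a cell is a finite union of cells. Starting from the cells that make up $Y$ and subdividing repeatedly, we therefore obtain finite collections $\nC_k$ of sets of the form $F^{-k}(P_\tau)$, each collection with union $Y$, such that every member of $\nC_{k+1}$ lies in a member of $\nC_k$. Let $N_k$ be the union of the members of $\nC_k$ that meet $q^{-1}(y)$. The sets $N_k$ decrease and contain $Y\cap q^{-1}(y)$. Since $q(F^{-k}(P_\tau))=M^{-k}T_\tau$, each point of $q(N_k)$ is within $\operatorname{diam}M^{-k}T$ of $y$. Hence $\bigcap_kN_k=Y\cap q^{-1}(y)$.

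If $F^{-k}(P_\tau)$ meets $q^{-1}(y)$, then $M^ky\in T_\tau$, and so $x_k\in P_\tau$ by \eqref{eq:xk}. Thus $F^k(N_k)$ is a finite union of convex polytopes that all contain $x_k$. It is star-shaped and therefore contractible. The last claim holds because a decreasing intersection of compact connected sets is connected.
\end{proof}

\subsection{Intersections of three or more tiles}\label{sec:arcs}

By Lemma~\ref{lem:nerve} and \eqref{eq:chains}, a set $\B_{\ba}=T_{\ba\cup\{0\}}$ with $|\ba|=\ell\ge1$ is nonempty exactly when $\ba=\{u_{I_1},\ldots,u_{I_\ell}\}$ for an $\ell$-chain. This proves Theorem~\ref{thm:main}~\eqref{it:empty} and all claims of emptiness in \eqref{it:disk}, \eqref{it:arc}, and \eqref{it:point}. The next proposition completes the proof of \eqref{it:point} and \eqref{it:arc}.

We use the elementary fact that if $f$ is a nonconstant continuous map from $[0,1]$ to a metric space and all fibers of $f$ are connected, then $f([0,1])$ is an arc with end points $f(0)$ and $f(1)$ (see \emph{e.g.}~\cite[Chapter~VIII]{Nad}).

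\begin{proposition}\label{prop:arc}
Let $\sigma\in\nK$. If $|\sigma|=4$, then $T_\sigma$ is a point. If $|\sigma|=3$, then $T_\sigma$ is an arc whose set of end points is $q(\partial P_\sigma)$.
\end{proposition}

\begin{proof}
We have $T_\sigma=q(P_\sigma)$, and $P_\sigma$ is a point if $|\sigma|=4$. If $|\sigma|=3$, then $P_\sigma$ is a segment whose end points are cells $P_\tau\ne P_{\tau'}$ with $|\tau|=|\tau'|=4$. Their images are distinct, because $|\tau\cup\tau'|\ge5$ and hence $T_\tau\cap T_{\tau'}=T_{\tau\cup\tau'}=\emptyset$. So $q|_{P_\sigma}$ is nonconstant, and its fibers are connected by Lemma~\ref{lem:fibers}~\eqref{it:star}.
\end{proof}

\subsection{The boundary of $T$ and the $2$-fold intersections}

We recall Moore's theorem. A modern proof is given in~\cite[Theorem~1.1]{Tim}.

\begin{theorem}[Moore~\cite{Moo}]\label{thm:moore}
Let $f$ be a continuous map of the $2$-sphere $\mathbb{S}^2$ onto a Hausdorff space $Z$. If each fiber of $f$ is connected and has a nonempty connected complement in $\mathbb{S}^2$, then $Z$ is homeomorphic to $\mathbb{S}^2$.
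\end{theorem}

The following two propositions give Theorem~\ref{thm:main}~\eqref{it:sphere} and~\eqref{it:disk}.

\begin{proposition}\label{prop:sphere}
The boundary $\partial T$ is homeomorphic to $\mathbb{S}^2$.
\end{proposition}

\begin{proof}
The $2$-sphere $\partial P$ is the union of the cells $P_{\{0,\alpha\}}$ with $\alpha\in\nR=\nS$. So $q(\partial P)=\partial T$ by Lemma~\ref{lem:fibers}~\eqref{it:onto} and Proposition~\ref{prop:tiling}. By Lemma~\ref{lem:fibers}~\eqref{it:star}, each fiber of $q|_{\partial P}$ is connected and is a decreasing intersection of sets $N_k$ homeomorphic to compact contractible polyhedra. The complement of such a set in a $2$-sphere is nonempty, and it is connected by Alexander duality, $\widetilde H_0(\partial P\setminus N_k)\cong\widetilde H^1(N_k)=0$ (see~\cite[Section~3.3]{Hat}). The complement of the fiber is the increasing union of the sets $\partial P\setminus N_k$, so it is nonempty and connected as well. Now apply Theorem~\ref{thm:moore}.
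\end{proof}

\begin{proposition}\label{prop:disk}
For $\alpha\in\nS$, the set $\B_\alpha$ is a closed disk with boundary curve $L=q(\partial P_{\{0,\alpha\}})$.
\end{proposition}

\begin{proof}
Let $\sigma=\{0,\alpha\}$ and $E=\bigcup_{\beta\in\nS\setminus\{\alpha\}}\B_\beta$. The closed sets $\B_\alpha$ and $E$ have union $\partial T$, and $\B_\alpha\cap E=\bigcup_{\tau\supsetneq\sigma}T_\tau=L$.

The circle $\partial P_\sigma$ is a cycle of four or six segments $P_\tau$. By Proposition~\ref{prop:arc}, $q$ maps each of them onto an arc, and end points to end points. By Lemma~\ref{lem:fibers}~\eqref{it:onto} we have $q(P_\tau)\cap q(P_{\tau'})=T_{\tau\cup\tau'}=q(P_\tau\cap P_{\tau'})$. So consecutive arcs meet in one common end point, and the other pairs are disjoint. Hence $L$ is a simple closed curve and $q:\partial P_\sigma\to L$ has degree $\pm1$. Such a map does not extend to a continuous map of the disk $P_\sigma$ into $L$, so $\B_\alpha=q(P_\sigma)\ne L$. Also $E\ne L$, because $E$ contains the nonempty set $\B_{-\alpha}$, which misses $\B_\alpha$ since $2\alpha\notin\nR$.

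Thus $\partial T\setminus L$ is the disjoint union of the nonempty relatively closed sets $\B_\alpha\setminus L$ and $E\setminus L$. By the Jordan--Sch\"onflies theorem, the complement of $L$ in the sphere $\partial T$ has exactly two components, each of which forms a closed disk together with $L$. So $\B_\alpha$ is one of these disks.
\end{proof}

Together with Proposition~\ref{prop:tiling} and Section~\ref{sec:arcs}, this completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:honey}]
The truncated octahedron is the Voronoi cell of the lattice generated by the vertices of a regular tetrahedron centered at $0$, and it is adapted to this superbase (\emph{cf.}~\cite{CS}). So a linear image $O$ of it is adapted to $u$. By Propositions~\ref{prop:arc} and~\ref{prop:disk}, each $T_\sigma$ with $\sigma\in\nK$ and $|\sigma|\ge2$ is a topological ball of dimension $4-|\sigma|$ with boundary $\bigcup_{\tau\supsetneq\sigma}T_\tau$. Hence the steps $|\sigma|=4,3,2$ in the proof of Lemma~\ref{lem:cone} can be carried out for $O$ and $T$. They yield a homeomorphism $\partial O+\Lambda\to\partial T+\Lambda$.
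\end{proof}

\section{Perspectives}\label{sec:persp}

Thuswaldner and Zhang conjectured in~\cite{TZ} that the tiles in Theorem~\ref{thm:main} with $14$ neighbors are $3$-balls, and they proved this for $A=1$ in~\cite{TZ2}. Our argument does not decide the conjecture. It gives no control over the way $\partial T$ is embedded in $\R^3$, and there are self-affine tiles bounded by wild spheres~\cite[Section~8.2]{CT}. However, Lemma~\ref{lem:cone} leaves much freedom in the choice of $F$, and a positive answer to the following question would prove the conjecture for all $A$.

\begin{problem}
Suppose that $|\nS|=14$. Can $F$ be chosen in Proposition~\ref{prop:model} so that $q$ is injective?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ban} C.~Bandt, \emph{Combinatorial topology of three-dimensional self-affine tiles}, arXiv:1002.0710.

\bibitem{BW} C.~Bandt and Y.~Wang, \emph{Disk-like self-affine tiles in $\R^2$}, Discrete Comput. Geom. 26 (2001), 591--601.

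\bibitem{Bing} R.~H.~Bing, \emph{A characterization of $3$-space by partitionings}, Trans. Amer. Math. Soc. 70 (1951), 15--27.

\bibitem{CT} G.~R.~Conner and J.~M.~Thuswaldner, \emph{Self-affine manifolds}, Adv. Math. 289 (2016), 725--783; arXiv:1402.3000.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992), 55--68.

\bibitem{DLN} G.~Deng, C.~Liu, and S.-M.~Ngai, \emph{Topological properties of a class of self-affine tiles in $\R^3$}, Trans. Amer. Math. Soc. 370 (2018), 1321--1350.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hut} J.~E.~Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{Kov} B.~Kov\'acs, \emph{Canonical number systems in algebraic number fields}, Acta Math. Acad. Sci. Hungar. 37 (1981), 405--407.

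\bibitem{LL} K.-S.~Leung and K.-S.~Lau, \emph{Disklikeness of planar self-affine tiles}, Trans. Amer. Math. Soc. 359 (2007), 3337--3355.

\bibitem{Moo} R.~L.~Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Shub} M.~Shub, \emph{Endomorphisms of compact differentiable manifolds}, Amer. J. Math. 91 (1969), 175--199.

\bibitem{TZ} J.~Thuswaldner and S.-Q.~Zhang, \emph{On self-affine tiles whose boundary is a sphere}, Trans. Amer. Math. Soc. 373 (2020), 491--527; arXiv:1811.06718.

\bibitem{TZ2} J.~M.~Thuswaldner and S.-Q.~Zhang, \emph{On self-affine tiles that are homeomorphic to a ball}, arXiv:2107.12076.

\bibitem{Tim} V.~Timorin, \emph{Moore's theorem}, arXiv:1001.5140.

\end{thebibliography}

\end{document}
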